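# Sharp estimates for hyperbolic extensions of metrics close to hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ontaneda proved that if a metric is radially $\epsilon$-close to hyperbolic at distance at least $a$ from its center, then its $k$-dimensional hyperbolic extension is radially $C(k,\xi)(\epsilon+e^{-a})$-close to hyperbolic, with some loss in the excess $\xi$ of the charts. We replace this bound by $(1+o(1))\epsilon+O(e^{2\xi-2a})$, with explicit constants independent of $k$. We prove a converse, which shows that the new bound has the right order for every metric, and we find the asymptotically optimal loss of excess, $2e^{-a}$. For metrics that are hyperbolic on a ball, and for small $\epsilon$, we remove both the loss of excess and the hypothesis that the ball be large.

## 1. Introduction

### 1.1. Definitions

Let $(M^n,h)$, $n\ge2$, be a complete Riemannian manifold with a *center* $o$, meaning that $\exp_o$ is a diffeomorphism. On $M-\{o\}=\mathbb S^{n-1}\times\mathbb R^+$ we have $h=h_r+dr^2$. Let $B_a$ be the open ball of radius $a$ about $o$. For $k\ge1$, the *hyperbolic extension* of $M$ is
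$$\mathcal E_k(M)=\big(\mathbb H^k\times M,\ g=\cosh^2r\,\sigma_{\mathbb H^k}+h\big).$$
Fix any $\bar o\in\mathbb H^k$. We use $(\bar o,o)$ as the center of $\mathcal E_k(M)$.

Throughout, $\xi>0$, $T=1+\xi$ and $E=e^{2T}$. Let $\mathbb B^N$ be the open Euclidean unit ball. A *radial chart of excess $\xi$* centered at $(u_0,r_0)$, where $r_0\ge T$, is a map
$$\phi(x,t)=(u(x),r_0+t),\qquad (x,t)\in\mathbb B^{n-1}\times(-T,T),$$
with $u$ a smooth embedding and $u(0)=u_0$. Then $\phi^*h=b(x,t)+dt^2$. We call $d=b-e^{2t}I$ the *defect* of the chart.

We measure defects in two norms, indexed by $p\in\{1,2\}$. Give $\mathbb R^N$ the $\ell^p$ norm, and give $\mathbb R^N\times\mathbb R$ the norm $|v|_p+|t|$. For a field $d$ of bilinear forms on $\mathbb R^N$, let $\|d\|_p$ be the supremum of the norms of $d$, $Dd$ and $D^2d$ as multilinear forms. By convexity, it suffices to differentiate along $\partial_t$ and along unit vectors of $\mathbb R^N$.

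Thus $\|\cdot\|_1$ is exactly the entrywise $C^2$ norm used by Ontaneda, and $\|\cdot\|_2$ is its rotation-invariant version. They satisfy
$$\|d\|_1\le\|d\|_2\le N^2\|d\|_1.\tag{1}$$

A set is *$(\epsilon,\xi)_p$-close* if each of its points is the center of a radial chart of excess $\xi$ with $\|d\|_p<\epsilon$. We say $M$ is *$(B_a,\epsilon,\xi)_p$-close* if $h=\sinh^2r\,\sigma_{\mathbb S^{n-1}}+dr^2$ on $B_a$ and $M-B_{a-T}$ is $(\epsilon,\xi)_p$-close. For $p=1$ these are Ontaneda's notions "radially $\epsilon$-close to hyperbolic" and "$(B_a,\epsilon)$-close to hyperbolic", with charts of excess $\xi$.

### 1.2. Previous results

The best previous results known to me are the two main theorems of [O1].

**Theorem A (Ontaneda).** *If $S\subset M-B_a$ is $(\epsilon,\xi)_1$-close, then $\mathbb H^k\times S$ is $\big(C(k,\xi)(\epsilon+e^{-a}),\,\xi'\big)_1$-close for $0<\xi'<\xi-L(k,\xi)e^{-a}$.*

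The constants given there satisfy $C\ge L\ge16k^3k!\exp(2T+3e^T)$.

**Theorem B (Ontaneda).** *If $M$ is $(B_a,\epsilon,\xi)_1$-close and $a\ge R(\epsilon,k,\xi)$, then $\mathcal E_k(M)$ is $\big(B_a,\,C_2(n,k,\xi)\epsilon,\,\xi-e^{-a/2}\big)_1$-close.*

An earlier form of Theorem A is [O2, Proposition 3.5.1]. Theorem B is an ingredient of Riemannian hyperbolization [O3]. The rate $e^{-2a}$ occurs in [O4] for a different operation, warp forcing.

### 1.3. New results

For $a\ge6$ put
$$q=\frac1{\sinh a}<\frac1{200},\qquad \delta(a)=-\log(1-q).$$
Both $q$ and $\delta(a)$ are $(2+o(1))e^{-a}$. Put $\nu=\sqrt{n-1}$ if $p=1$, and $\nu=1$ if $p=2$.

**Theorem 1 (upper bound).** *Let $a\ge6$, let $S\subset M-B_a$ be $(\epsilon,\xi)_p$-close, and let $0<\xi'\le\xi-\delta(a)$. Then, for every $k$, the set $\mathbb H^k\times S$ is $(\eta,\xi')_p$-close for each of the following values of $\eta$:*

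*(a) $\eta=(1+50\nu q)\,\epsilon+(80+2\epsilon)\,E q^2$, provided $\nu q\le 1/200$;*

*(b) $\eta=(1+50q)\,\epsilon+(30+2\epsilon q)\,E q$, with no proviso.*

Part (a) is the main estimate. Its proviso is automatic for $p=2$, and for $p=1$ it holds once $a\ge6+\frac12\log n$. If it fails, then $q<200\nu q^2$, so (b) still gives the rate $e^{-2a}$, with a constant of order $\sqrt n$.

Part (b) already contains Theorem A. Indeed, $Le^{-a}<\xi$ forces $a\ge6$ and $Eq\le1$. Then (b) gives $\eta\le2\epsilon+61Ee^{-a}$, and $\delta(a)\le3e^{-a}$.

From now on, $C$ and $c$ denote positive absolute constants, which may change from line to line. They do not depend on $n$, $k$ or $\xi$.

**Theorem 2 (converse).** *Let $M$ be any manifold with a center, and let $z\in M$ be at distance $r_0$ from $o$. Suppose $(\bar o,z)$ is the center of a radial chart of $\mathcal E_k(M)$ of excess $\xi$ whose defect has $\|\cdot\|_2$-norm at most $\eta\le1/10$. Then:*

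*(a) $\eta\ge e^{2T-2r_0}$;*

*(b) $z$ is the center of a radial chart of $M$ of excess $\xi$ with $\|d\|_2\le\eta+C\eta^2$.*

These two theorems determine the error of the extension up to absolute constants and a shift of the excess by $\delta(r_0)$. Let $\epsilon_\xi(z)$ be the infimum of $\|d\|_2$ over radial charts of excess $\xi$ at $z$. Let $\eta_\xi(z)$ be the supremum over $\mathbb H^k\times\{z\}$ of the corresponding infimum in $\mathcal E_k(M)$. If $r_0\ge6$, $0<\xi'\le\xi-\delta(r_0)$, $\epsilon_\xi(z)\le1$ and $\eta_{\xi'}(z)<1/10$, then
$$c\big(\epsilon_{\xi'}(z)+e^{2\xi'-2r_0}\big)\ \le\ \eta_{\xi'}(z)\ \le\ C\big(\epsilon_{\xi}(z)+e^{2\xi-2r_0}\big).$$

**Theorem 3 (no loss of excess, no condition on the radius).** *Put*
$$\Lambda=\begin{cases}1&n\ge3,\ p=2,\\ (n-1)^2&n\ge3,\ p=1,\\ E&n=2.\end{cases}$$
*If $M$ is $(B_a,\epsilon,\xi)_p$-close and $\Lambda\epsilon\le c$, then $\mathcal E_k(M)$ is $(B_a,C\Lambda\epsilon,\xi)_p$-close for every $k$.*

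The leading coefficient of $\epsilon$ and the loss of excess in Theorem 1 are also optimal.

**Theorem 4 (examples).** *Fix $n,k,\xi$ and $a>T$.*

*(a) Let $0<\epsilon<1$. There are $M^n$ and a point $z$ at distance $a$ from $o$ such that $z$ has a radial chart of excess $\xi$ with $\|d\|_2=\epsilon$, while every radial chart at $(\bar o,z)$ has defect of $\|\cdot\|_2$-norm at least $\epsilon$.*

*(b) Let $0<\eta<1$ and $0<\xi'\le\xi$ satisfy*
$$\xi-\xi'<\log\big(1+2\sqrt{1-\eta}\,e^{-a}-e^{-2a}\big).$$
*There are $M^n$ and a point $z$ at distance $a$ from $o$ such that $z$ has a radial chart of excess $\xi$ with zero defect, while $\mathbb H^k\times\{z\}$ is not $(\eta,\xi')_2$-close.*

By (1), the lower bounds transfer to Ontaneda's norm with $\eta$ replaced by $(n+k-1)^2\eta$. So in fixed dimensions the order $\epsilon+e^{2\xi-2a}$ is optimal in both norms. So is the loss $(2+o(1))e^{-a}$, as $a\to\infty$ and $\eta\to0$. I do not claim that the dependence on $n$ for $p=1$ is optimal.

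The gain in the rate has a simple source. The chart in [O1] is a product of a chart of $\mathbb H^{k+1}$ and a chart of $\mathbb S^{n-1}$. Like polar coordinates far from the origin, it has Christoffel symbols of size $e^{-a}$ along the spheres, although the curvature there is only of size $e^{-2a}$ in the hyperbolic case. A projective change of coordinates removes this first-order error.

## 2. Preliminaries

### 2.1. Polar coordinates

The following description is essentially that of [O1, §§3–5]. Let $\mathbb S^k_+$ be the hemisphere of unit vectors $\omega=(\omega',\omega_{k+1})\in\mathbb R^k\times\mathbb R$ with $\omega_{k+1}>0$.

The metric $\cosh^2r\,\sigma_{\mathbb H^k}+dr^2$, $r>0$, is that of a half-space of $\mathbb H^{k+1}$. Use polar coordinates $(\omega,s)$ about $\bar o$ in this half-space. This identifies $\mathbb H^k\times(M-\{o\})$ with $\mathbb S^k_+\times\mathbb S^{n-1}\times\mathbb R^+$, and
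$$g=ds^2+\sinh^2s\,\sigma_{\mathbb S^k}+h_r,\qquad \sinh r=\omega_{k+1}\sinh s.\tag{2}$$

The $s$-curves are unit speed geodesics. Once $M$ is identified with $\mathbb R^n$ by $\exp_o$, they do not depend on $h$. Neither do the geodesics of the totally geodesic submanifold $\mathbb H^k\times\{o\}$. Hence the exponential map at $(\bar o,o)$ is the same map as for $\mathcal E_k(\mathbb H^n)=\mathbb H^{n+k}$. In particular, $(\omega,u,s)$ is the point at distance $s$ from the center in the direction $(\omega',\omega_{k+1}u)\in\mathbb S^{n+k-1}$. Also $r\le s$.

### 2.2. Standard charts of hyperbolic space

Let $\gamma(X)=(1,X)/|(1,X)|$ be the gnomonic parametrization of a hemisphere. It pulls the round metric back to
$$G(X)=\frac{I}{1+|X|^2}-\frac{X\otimes X}{(1+|X|^2)^2}\le I.$$

Let $\rho\ge\max(6,T)$, $\mu=1/\sinh\rho$ and $0<\theta\le1$. The *standard chart* of hyperbolic space with parameters $(\rho,\theta)$ is $(x,t)\mapsto(\gamma(\theta\mu x),\rho+t)$, possibly followed by a rotation. Its horizontal metric is
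$$\theta^2f_\rho(t)\,G(\theta\mu x),\qquad f_\rho(t)=\frac{\sinh^2(\rho+t)}{\sinh^2\rho}.$$
Since $G\le I$, its image lies within distance $1+T$ of its center.

**Lemma 5.** *On the unit ball, $\|G(\theta\mu\,\cdot)-I\|_2\le5\mu^2$. On $(-T,T)$, $|f_\rho-e^{2t}|_{C^2}\le3\mu^2E$. The defect of the standard chart satisfies*
$$\|d\|_2\le\big(24\mu^2+4(1-\theta^2)\big)E.$$

*Proof.* The function $A=(1+\theta^2\mu^2|x|^2)^{-1}$ satisfies
$$|A-1|\le\mu^2,\qquad |DA|\le2\mu^2,\qquad |D^2A|\le2\mu^2+8\mu^4.$$
The tensor $x\otimes x$ and its first two derivatives have norm at most $2$. As $\mu<1/200$, it follows that $\|A^2x\otimes x\|_2\le2.01$. Since $G(\theta\mu x)=AI-\theta^2\mu^2A^2x\otimes x$, the first claim follows.

Next,
$$f_\rho(t)-e^{2t}=\tfrac14\mu^2\big(e^{-2(\rho+t)}-2+e^{2t}(2-e^{-2\rho})\big).$$
Since $\rho+t>0$, this has $C^2$ norm at most $\mu^2(1+2E)\le3\mu^2E$. In particular $|f_\rho|_{C^2}\le4.01E$. The last claim follows from
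$$d=\theta^2f_\rho\,\big(G(\theta\mu x)-I\big)+\theta^2(f_\rho-e^{2t})I-(1-\theta^2)e^{2t}I.\qquad\square$$

### 2.3. Nearly Euclidean metrics

**Lemma 6.** *Let $Q$ be a metric on $\mathbb B^N$ with $\|Q-I\|_2\le\tau\le1/10$. Its Christoffel symbols satisfy $|\Gamma|,|D\Gamma|\le2\tau$ in Euclidean multilinear norms. Its sectional curvatures have absolute value at most $\frac{10}3\tau$.*

*Proof.* The symbols $\Gamma_1$ of the first kind satisfy $|\Gamma_1|,|D\Gamma_1|\le\frac32\tau$. Also $|Q^{-1}|\le\frac{10}9$ and $|D(Q^{-1})|\le(\frac{10}9)^2\tau$. This gives the bounds on $\Gamma=Q^{-1}\Gamma_1$.

Let $v,w$ be Euclidean orthonormal. Then $R(v,w,w,v)$ consists of four second derivatives of $Q$ with coefficients $\pm\frac12$, and two terms $\pm Q^{-1}(\Gamma_1,\Gamma_1)$. Its absolute value is therefore at most $2\tau+5\tau^2\le2.5\tau$. The squared $Q$-area of $v\wedge w$ is at least $0.81$, and $2.5/0.81<10/3$. $\square$

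## 3. Proof of Theorem 1

Fix a point of $\mathbb H^k\times S$. Let $(u_0,r_0)$ be its projection to $S$, and let $s_0\ge r_0$ be its distance to the center. The bounds in the theorem, and $\delta$, increase with $q$. So we may assume $a=r_0$.

Choose a radial chart $(u(y),r_0+t)$ of $M$ of excess $\xi$ at $(u_0,r_0)$, with horizontal metric $b$ and $\|b-e^{2t}I\|_p<\epsilon$. Let $b^0$ be the horizontal metric of the standard chart $(\gamma(qy),r_0+t)$ of $\mathbb H^n$. By Lemma 5 and (1), the difference $\Delta=b-b^0$ satisfies
$$\|\Delta\|_p<\epsilon+24Eq^2.\tag{3}$$

Put $\mu=1/\sinh s_0$ and $\lambda=\sqrt{q^2-\mu^2}$. After a rotation of $\mathbb H^k$ about $\bar o$, our point has $\omega=(\cos\beta\,e_1,\sin\beta)$. By (2), $\sin\beta=\mu/q$ and $\cos\beta=\lambda/q$.

### Step 1. The charts

Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-1}$, with $|x|<1$. Define $Z=(Z',Z'')\in\mathbb R^k\times\mathbb R^n$ by
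$$Z'(x)=(\cos\beta-\mu x_1\sin\beta,\ \mu x_2,\dots,\mu x_k),$$
$$Z''(x)=(\sin\beta+\mu x_1\cos\beta,\ \mu x'')=\sin\beta\cdot(1+\lambda x_1,\ qx'').$$
The map $x\mapsto(Z(x)-Z(0))/\mu$ is a linear isometry onto the orthogonal complement of the unit vector $Z(0)$. Hence $Z(x)/|Z(x)|$ is a rotation of $\gamma(\mu x)$.

Put $W=(Z',|Z''|)/|Z|\in\mathbb S^k_+$. For the two parts of the theorem, define
$$\text{(a)}\qquad \omega(x)=W(\theta x),\qquad y(x)=\frac{\theta x''}{1+\theta\lambda x_1},\qquad\theta=(1+\lambda^2)^{-1/2};$$
$$\text{(b)}\qquad \omega(x)=W(x',0),\qquad y(x)=x''.$$
Case (b) gives Ontaneda's product chart, with gnomonic coordinates in place of exponential ones.

In both cases $|y(x)|<1$. In case (a) this follows from the Cauchy–Schwarz inequality, which gives $\theta|x''|-\theta\lambda x_1\le|x|<1$. For $|t|<T'=1+\xi'$, set
$$\Phi(x,t)=\big(\omega(x),\,u(y(x)),\,s_0+t\big)\in\mathcal E_k(M),$$
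$$\Phi^0(x,t)=\big(\omega(x),\,\gamma(qy(x)),\,s_0+t\big)\in\mathbb H^{n+k}.$$

In case (a), $\gamma(qy(x))=Z''(\theta x)/|Z''(\theta x)|$. So the direction of $\Phi^0$ is $Z(\theta x)/|Z(\theta x)|$, and $\Phi^0$ is a standard chart with parameters $(s_0,\theta)$. In particular, $x\mapsto(\omega(x),y(x))$ is an embedding. In case (b) this map is the restriction of a product of embeddings. Thus in both cases $\Phi$ is a radial chart centered at our point.

### Step 2. The distance to $\mathbb H^k$

Define $w(x)$ by $\omega_{k+1}(x)=e^{w(x)}\sin\beta$. In cases (a) and (b) respectively,
$$e^{w}=\frac{|(1+\theta\lambda x_1,\ \theta qx'')|}{|(1,\theta\mu x)|},\qquad e^{w}=\frac{1+\lambda x_1}{|(1,\mu x')|}.$$
The function $\omega_{k+1}(x)$ is $\mu$-Lipschitz because $G\le I$. Since $\sin\beta=\mu/q$, we get $|e^w-1|\le q$.

Each numerator and denominator above is the length of an affine map. That length is at least $1-q$, and the linear part of the map has norm at most $q$. The gradient and Hessian of $\log|X|$ have norms $1/|X|$ and $1/|X|^2$. Therefore
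$$|w|\le\delta(a),\qquad|Dw|\le3q,\qquad|D^2w|\le3q^2.\tag{4}$$
These Euclidean bounds on a scalar function also hold for $p=1$.

Let $r=r(x,t)$ be the $r$-coordinate of $\Phi(x,t)$. Put $s=s_0+t$ and $\zeta=r-r_0$. By (2), $\sinh r=e^w\sin\beta\sinh s$. Writing $H=\tanh r\,\operatorname{sech}^2r$ and differentiating, we get
$$\partial_t\zeta=\tanh r\coth s\in(0,1],\qquad \partial_t^2\zeta=H\Big(1-\frac{\sinh^2r}{\sinh^2s}\Big)\in[0,H],$$
$$D_x\zeta=\tanh r\,Dw,\qquad \partial_tD_x\zeta=\operatorname{sech}^2r\,(\partial_t\zeta)\,Dw,$$
$$D_x^2\zeta=H\,Dw\otimes Dw+\tanh r\,D^2w.$$

As a function of $(w,t)$, $\zeta$ vanishes at the origin and has both partial derivatives in $(0,1]$. Hence
$$|\zeta|\le|w|+|t|<\delta(a)+T'\le T.$$
So $P(x,t)=(y(x),\zeta(x,t))$ takes values in the domain of $\Delta$.

Moreover $H\le\frac12$, and $H\le4e^{-2r}\le4e^{2T-2r_0}\le Eq^2$. Together with (4), this gives
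$$|\partial_t\zeta|\le1,\qquad|\partial_t^2\zeta|\le m:=\min(\tfrac12,Eq^2),\qquad|D_x\zeta|,\ |\partial_tD_x\zeta|,\ |D_x^2\zeta|\le3q.\tag{5}$$

### Step 3. Pulling back $\Delta$

By (2), we have the exact identity
$$\operatorname{defect}(\Phi)=\operatorname{defect}(\Phi^0)+P^*\Delta,\qquad P^*\Delta:=(\Delta\circ P)(Dy\,\cdot\,,Dy\,\cdot\,).\tag{6}$$

Put $\kappa=\nu q$ in case (a) and $\kappa=q$ in case (b). Then $q\le\kappa\le1/200$. In $\ell^p$ multilinear norms,
$$|Dy|\le1+3\kappa,\qquad|D^2y|\le3\kappa,\qquad|D^3y|\le\kappa.\tag{7}$$
This is trivial in case (b). In case (a) we have $|x''|_p\le\nu$, and the $j$-th derivative of $(1+\theta\lambda x_1)^{-1}$ has norm at most $j!\,q^j(1-q)^{-j-1}$. The Leibniz rule gives
$$|D^jy|\le\frac{j!\,q^{j-1}}{(1-q)^j}\Big(1+\frac{\nu q}{1-q}\Big),$$
which implies (7).

Let $\alpha=1+6\kappa\le1.03$. By (5) and (7), $|DP|\le\alpha$ and $|D^2P|\le6\kappa+m$. So $\Delta\circ P$ and its first two derivatives are bounded by $\|\Delta\|_p$ times
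$$1,\qquad\alpha,\qquad\alpha^2+6\kappa+m,$$
respectively. By the Leibniz rule and (7), $P^*\Delta$ and its first two derivatives are bounded by $\|\Delta\|_p$ times
$$\alpha^2,\qquad\alpha^3+6\alpha\kappa,\qquad(\alpha^2+6\kappa+m)\alpha^2+12\alpha^2\kappa+2\alpha\kappa+18\kappa^2.$$
Since $\alpha^4\le1+26\kappa$, each of these is at most $1+50\kappa+2m$, which in turn is at most $9/4$. With (3) we obtain
$$\|P^*\Delta\|_p<(1+50\kappa+2Eq^2)\,\epsilon+54Eq^2.\tag{8}$$

### Step 4. The defect of $\Phi^0$

In case (a), $1-\theta^2\le\lambda^2$. By Lemma 5, the defect of $\Phi^0$ has norm at most
$$(24\mu^2+4\lambda^2)E\le24Eq^2.$$
Together with (6) and (8), this proves part (a).

In case (b), formula (2) shows that the horizontal metric of $\Phi^0$ is $f_{s_0}(t)Q(x)$, where
$$Q(x)=G(\mu x')\oplus e^{2w}G(qx'').$$
By (4) and $|e^w-1|\le q$, the function $e^{2w}-1$ and its first two derivatives are bounded by $6.1q$. Lemma 5 then gives $\|Q-I\|_2\le7q$. So the defect of $\Phi^0$ has norm at most
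$$4.01E\cdot7q+3Eq^2\le29Eq.$$
Since $54q<1$, (6) and (8) prove part (b). $\square$

## 4. Proof of Theorem 2

Let $\Phi$ be the given chart, let $\tilde b=e^{2t}I+\tilde d$ be its horizontal metric, and put $N=n+k-1$. For $0\le t<T$, the metric $Q_t=e^{-2t}\tilde b(\cdot,t)$ satisfies
$$\|Q_t-I\|_2\le e^{-2t}\eta\le1/10.\tag{9}$$

**Part (a).** Fix $t\in[0,T)$ and put $s=r_0+t$. At $\Phi(0,t)$ the coordinate $\omega$ is the pole $(0,1)$, and $r=s$. At this point, let $\mathrm{II}$ be the second fundamental form of the sphere of radius $s$, that is, half the $s$-derivative of its metric. Let $e$ and $v$ be $g$-unit vectors tangent to $\mathbb S^k_+$ and $\mathbb S^{n-1}$ respectively. By (2),
$$\mathrm{II}(e,e)=\coth s,\qquad\mathrm{II}(e,v)=0,\qquad\mathrm{II}(v,v)=\operatorname{Hess}_hr\,(v,v).$$
Computing in the chart, we also have
$$\mathrm{II}(v,v)=\frac{\partial_t\tilde b(v,v)}{2\tilde b(v,v)}\ge\frac{1.9}{2.2}>\frac56.$$

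Here $e$ is tangent to the $\mathbb H^k$ factor. The curvature formula for mixed planes in a warped product [BO] gives
$$K_g(e,v)=-\frac{\operatorname{Hess}_h(\cosh r)(v,v)}{\cosh r}=-\tanh s\ \mathrm{II}(v,v).$$
By the Gauss equation, the intrinsic curvature of the sphere on this plane is
$$(\coth s-\tanh s)\,\mathrm{II}(v,v)=\frac{2\,\mathrm{II}(v,v)}{\sinh2s}\ge\frac{10}3e^{-2s}.$$
After rescaling, $Q_t$ has a sectional curvature of at least $\frac{10}3e^{-2r_0}$. Lemma 6 and (9) give $e^{-2t}\eta\ge e^{-2r_0}$. Now let $t\to T$.

**Part (b).** Put $Q=Q_\xi$ and $\tau=e^{-2\xi}\eta$. Let $\Sigma\subset\mathbb B^N$ be the set of $x$ whose ray lies in $\{\bar o\}\times M$. It is a relatively closed submanifold of dimension $n-1$ containing $0$.

The point reflection of $\mathbb H^k$ in $\bar o$ induces an isometry of $\mathcal E_k(M)$. This isometry preserves each sphere about the center, and its fixed set is $\{\bar o\}\times M$. Hence $\Sigma$ is totally geodesic for $Q$.

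Let $V=T_0\Sigma$, and let $\pi,\pi^\perp$ be the Euclidean projections to $V,V^\perp$. Suppose $F$ is a smooth map from a ball about $0$ in $V$ to $V^\perp$, with $F(0)=0$, $|DF|\le1$, and graph contained in $\Sigma$. Put $J=\mathrm{id}+F$. Since $\Sigma$ is totally geodesic, $D^2J+\Gamma(DJ,DJ)$ is tangent to the graph. That is,
$$D^2F=(DF\circ\pi-\pi^\perp)\,(\Gamma\circ J)(DJ,DJ).\tag{10}$$
By Lemma 6, $|D^2F|\le\sqrt2\cdot2\tau\cdot2\le6\tau$. Since $DF(0)=0$, integrating this bound and differentiating (10) give
$$|DF|\le6\tau,\qquad|D^2F|\le6\tau,\qquad|D^3F|\le C\tau.\tag{11}$$

We claim that such an $F$ exists on the ball of radius $\theta=(1+36\tau^2)^{-1/2}$. It exists near $0$. Any two such maps agree on their common domain, because their graphs are open in $\Sigma$, so the set where they agree is open and closed.

Suppose the maximal radius is $R<\theta$. By (11), $|J|\le R/\theta<1$. So the closure of the graph is a compact subset of $\mathbb B^N$, and it lies in $\Sigma$. At its boundary points, the tangent spaces of $\Sigma$ have slope at most $6\tau<1$ over $V$. The inverse function theorem and compactness then extend $F$ to a larger ball, still with $|DF|\le1$. This contradiction proves the claim.

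Identify $V$ isometrically with $\mathbb R^{n-1}$, and put $j(y)=J(\theta y)$ for $y\in\mathbb B^{n-1}$. Then $\Phi(j(y),t)$ is a radial chart of $M=\{\bar o\}\times M$ of excess $\xi$ centered at $z$. Its defect is
$$d=j^*\tilde d+e^{2t}(j^*I-I).$$
By (11), $|Dj|\le1$ and $|D^2j|,|D^3j|\le C\tau$. Hence $\|j^*\tilde d\|_2\le(1+C\tau)\eta$. Also
$$j^*I-I=(\theta^2-1)I+\theta^2(DF^{\mathsf T}DF)(\theta\,\cdot)$$
has $\|\cdot\|_2$-norm at most $C\tau^2$. Since $\tau\le\eta$ and $E\tau=e^2\eta$, we conclude that $\|d\|_2\le\eta+C\eta^2$. $\square$

## 5. Proof of Theorem 3

We first show that excess can be regained when charts are available at neighboring radii.

**Lemma 7.** *Let $\epsilon\le1/10$. If the spheres of radii $r_0$ and $r_0\pm\frac12$ in $M$ are $(\epsilon,\xi)_2$-close, then the sphere of radius $r_0$ is $(C\epsilon,\xi+\frac12)_2$-close.*

*Proof.* Take a chart $(u(x),r_0+t)$ with horizontal metric $b$ and defect $\|d\|_2<\epsilon$. Since $r_0-\frac12\ge T$, the same formula defines a chart for $|t|<T+\frac12$. We estimate its defect at a point $(x_0,t)$ with $T\le\varsigma t<T+\frac12$, where $\varsigma=\pm1$.

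Choose a chart centered at $(u(x_0),r_0+\varsigma/2)$, with angular part $u'$, horizontal metric $b'$ and defect $\|d'\|_2<\epsilon$. Near $x_0$ put $F=(u')^{-1}\circ u$. This map does not depend on $t$, and
$$b(\cdot,t)=F^*b'(\cdot,t-\varsigma/2).\tag{12}$$

At $t=0$, (12) says that $F$ is an isometry between two metrics with eigenvalues in $[\frac14,3]$ and $\|\cdot\|_2$-norm at most $3$. Hence $|DF|\le C$. The Christoffel symbols $\Gamma,\Gamma'$ of these metrics, and their first derivatives, are bounded by $C$, as in Lemma 6. We now use the transformation law, as in the classical regularity argument for isometries [CH]:
$$D^2F=DF\circ\Gamma-(\Gamma'\circ F)(DF,DF).$$
This identity and its derivative give $|D^2F|,|D^3F|\le C$.

Subtract $e^{\varsigma}$ times (12) at level $t-\varsigma/2$ from (12) at level $t$. The model terms cancel on each side, leaving
$$d(\cdot,t)=e^{\varsigma}d(\cdot,t-\varsigma/2)+F^*\big[d'(\cdot,t-\varsigma/2)-e^{\varsigma}d'(\cdot,t-\varsigma)\big].$$
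All levels on the right lie in $(-T,T)$. So $d$ and its first two derivatives at $(x_0,t)$ are bounded by $C\epsilon$. $\square$

Now let $M$ be as in Theorem 3. Put $r_1=a-T$ and $\hat\epsilon=\Lambda\epsilon$. By (1), $M-B_{r_1}$ is $(\hat\epsilon,\xi)_2$-close, and it suffices to prove the conclusion in the norm $\|\cdot\|_2$.

**Step 1. The radius is automatically large.** We claim that
$$e^{2T-2r_1}\le\hat\epsilon.\tag{13}$$
Take one of the given charts centered at radius $r_1$, with horizontal metric $b$. Its image lies in $B_a$, where the metric is hyperbolic.

If $n\ge3$ and $0\le t<T$, the metric $e^{-2t}b(\cdot,t)$ has constant curvature
$$\frac{e^{2t}}{\sinh^2(r_1+t)}\ge4e^{-2r_1}.$$
Lemma 6 gives $e^{-2t}\hat\epsilon\ge e^{-2r_1}$. Letting $t\to T$ gives (13).

If $n=2$, then at $(0,0)$ we have $\partial_tb=2b\coth r_1$. So
$$3\epsilon\ge\partial_tb-2b=2b(\coth r_1-1)\ge4(1-\epsilon)e^{-2r_1}.$$
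As $\epsilon\le\frac14$, we get $\epsilon\ge e^{-2r_1}$. This is (13), because $\Lambda=E$.

Taking $c\le e^{-16}$, we conclude from (13) that $r_1\ge T+8$.

**Step 2. Points with $r\ge r_1-1$.** Standard charts with $\theta=1$ centered at radii in $[r_1-2,r_1]$ lie in $B_a$. By Lemma 5 and (13), their defects have norm at most $C\hat\epsilon$. Hence $M-B_{r_1-2}$ is $(C\hat\epsilon,\xi)_2$-close.

If $c$ is small enough, Lemma 7 shows that $M-B_{r_1-1}$ is $(C\hat\epsilon,\xi+\frac12)_2$-close. Apply Theorem 1(a) with radius $r_1-1$ and excess $\xi+\frac12$. Using $\delta(r_1-1)<\frac12$ and (13), we find that $\mathbb H^k\times(M-B_{r_1-1})$ is $(C\hat\epsilon,\xi)_2$-close.

**Step 3. Points with $r<r_1-1$.** By §2.1, the region $\{r<a\}$ of $\mathcal E_k(M)$ is identified with the same region of $\mathbb H^{n+k}$, preserving the metric and the polar coordinates. Since $r\le s$, the extension is hyperbolic on its ball of radius $a$.

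At a point with $s\ge r_1$ and $r<r_1-1$, take the standard chart of $\mathbb H^{n+k}$ with $\theta=1$. Its image is within distance $1+T$ of the point, so it lies in $\{r<a\}$. It is therefore a radial chart of $\mathcal E_k(M)$. By Lemma 5 and (13), its defect has norm at most $C\hat\epsilon$. $\square$

**Remark.** The factor $\Lambda=E$ for $n=2$ is necessary. In $\mathbb H^2$, the chart at radius $\rho\ge T$ with $b=4e^{-2\rho}\sinh^2(\rho+t)$ has defect of norm at most $4e^{-2\rho}$. By Theorem 2(a), every radial chart of excess $\xi$ at radius $\rho$ in $\mathbb H^{2+k}$ has defect of $\|\cdot\|_2$-norm at least $\min(\frac1{10},Ee^{-2\rho})$.

## 6. Proof of Theorem 4

Choose a metric $\sigma_0$ on $\mathbb S^{n-1}$ that contains an isometric copy of the flat unit ball, centered at a point $u_0$. We use metrics $h=h_r+dr^2$ with
$$h_r=F(r)^2\sigma_0\quad\text{for }r\ge a-T,$$
interpolated smoothly to the hyperbolic metric near $r=0$. Any such metric is complete and has the origin as a center. Let $z=(u_0,a)$. The flat ball gives a radial chart of excess $\xi$ at $z$ with defect $(F(a+t)^2-e^{2t})I$.

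**Part (a).** Choose a smooth function $\psi$ supported in $(0,1)$, with $|\psi|_{C^2}=\epsilon$, such that $\psi''$ takes both values $\pm\epsilon$. A suitably rescaled translate of an odd bump function will do. Take $F(a+t)^2=e^{2t}+\psi(t)$. The chart at $z$ then has $\|d\|_2=\epsilon$.

Consider any radial chart at $(\bar o,z)$, with horizontal metric $\tilde b$ and defect $\tilde d$. Choose a Euclidean unit vector $v$ that is sent, at $x=0$, to a vector tangent to $\mathbb S^{n-1}$. By (2), there is a constant $A>0$ such that $\tilde b(0,t)(v,v)=A(e^{2t}+\psi(t))$ for $0<t<1$. Thus
$$\partial_t^2\tilde d(0,t)(v,v)=4(A-1)e^{2t}+A\psi''(t).$$
If $A\ge1$, this is at least $\epsilon$ where $\psi''=\epsilon$. If $A<1$, its absolute value is at least $4(1-A)+A\epsilon\ge\epsilon$ where $\psi''=-\epsilon$.

**Part (b).** Put $T'=1+\xi'$. The hypothesis says that
$$e^{T'}\big(\sinh a+\sqrt{1-\eta}\big)>\tfrac12e^{a+T}.$$
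So we can choose $0<\ell<\sqrt{1-\eta}$ and $0<t_*<T'$ with
$$e^{t_*}(\sinh a+\ell)>\sinh(a+T).$$

Let $z_0\in\mathbb H^k\times\{z\}$ be a point at distance $s_0$ from the center, with $\omega=(\cos\beta\,e_1,\sin\beta)$ and $\sin\beta=\sinh a/\sinh s_0$. Starting at $z_0$, increase $\beta$ by $\ell/\sinh s_0$. By (2), this is a path of length $\ell$ in the sphere of radius $s_0$. Then move radially outward by $t_*$. The endpoint $z_*$ has $r$-coordinate $r_*$, where
$$\sinh r_*=\sinh(s_0+t_*)\,\sin\Big(\beta+\frac{\ell}{\sinh s_0}\Big)\longrightarrow e^{t_*}(\sinh a+\ell)\qquad(s_0\to\infty).$$
Fix $s_0$ so large that $r_*>a+T$. None of these choices depends on $F$.

Suppose there is a radial chart of excess $\xi'$ at $z_0$ with $\|\tilde d\|_2<\eta$. Its horizontal metric is at least $(1-\eta)I$ for $t\ge0$. So the path of length $\ell$ stays within Euclidean radius $\ell/\sqrt{1-\eta}<1$ in the chart, and $z_*$ lies in the chart at level $t_*>0$. The sectional curvatures at $z_*$ are therefore bounded in absolute value by a number $K$ that depends only on $\eta,T,n,k$.

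Now take $F(r)=e^{r-a}$ for $|r-a|\le T$, so that the chart at $z$ has zero defect. Since $r_*>a+T$, we can continue $F$ as a smooth positive function with $F''(r_*)/F(r_*)>K$. The radial sectional curvature of $M$ at radius $r_*$ is then less than $-K$. The copy of $M$ through $z_*$ is totally geodesic in $\mathcal E_k(M)$ [BO], so the same curvature occurs at $z_*$. Hence no such chart exists at $z_0$. $\square$
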